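\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\rk}{rk}

\title{\textbf{The best holomorphic pinching of Hirzebruch manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper asks how close to constant the holomorphic sectional curvature $H$ of a K\"ahler metric on a Hirzebruch manifold can be. Let $g$ be a K\"ahler metric with $H>0$ on a compact manifold $X$, and let $a(x)$ and $b(x)$ be the minimum and the maximum of $H$ at a point $x$. The global and local pinching constants of $g$ are
\[
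\delta(g)=\frac{\min_X a}{\max_X b}\ \leq\ \delta_{\loc}(g)=\min_X\frac ab .
\]
We write $\lambda(X)\leq\lambda_{\loc}(X)$ for their suprema over all such metrics.

For $n\geq2$ and $k\geq1$, the Hirzebruch manifold $M_{n,k}$ is the bundle $\P(\O\oplus\O(-k))$ over $\P^{n-1}$. Hitchin \cite{Hit} constructed K\"ahler metrics with $H>0$ on the surfaces $M_{2,k}$. Alvarez, Chaturvedi and Heier \cite{ACH} found the best pinching among Hitchin's metrics, and Yang and Zheng \cite{YZ} treated all $U(n)$-invariant metrics in every dimension.

\begin{theo*}\cite{ACH,YZ}
The best pinching constant of a $U(n)$-invariant K\"ahler metric with $H>0$ on $M_{n,k}$ is $1/(2k+1)^2$.
\end{theo*}

This leaves the problem, raised in \cite{YZ}, of finding the best constant among \emph{all} K\"ahler metrics. The only general upper bounds that we know of come from the classification of almost half-pinched manifolds \cite{YZ,CY}, and have the form $\frac12-\varepsilon(n)$ with $\varepsilon(n)$ not explicit.

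We solve the problem for every Hirzebruch manifold with nef anticanonical bundle, that is, for $k\leq n$. For the others we determine the constant up to an absolute factor. The results hold for the larger family
\[
X_{m,c,k}=\P\big(\O\oplus\O(-k)^{\oplus c}\big)\longrightarrow\P^m\qquad(m,c,k\geq1),
\]
in which $M_{n,k}=X_{n-1,1,k}$. The \emph{negative section} $Z=\P(\O)\cong\P^m$ has normal bundle $\O(-k)^{\oplus c}$.

\begin{theo}\label{theo:1}
Let $X=X_{m,c,k}$.
\begin{enumerate}
\item If $ck\leq m+1$, then
\[
\lambda(X)=\lambda_{\loc}(X)=\frac1{(2k+1)^2},
\]
and this value is attained. In particular this holds for $M_{n,k}$ when $k\leq n$.
\item If $ck<m+1$ and $\delta_{\loc}(g)=1/(2k+1)^2$, then the negative section is totally geodesic for $g$. If moreover $m\geq2$, it has constant holomorphic sectional curvature.
\item If $ck>m+1$, then
\[
\frac1{(2k+1)^2}\leq\lambda(X)\leq\lambda_{\loc}(X)\leq
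\min\left\{\frac{c^2}{(c+2m+2)^2},\ \frac{2(m+1)}{m\,k^2}\right\}.
\]
The bound $\delta_{\loc}(g)\leq1/(2k+1)^2$ still holds whenever the negative section is totally geodesic. This includes every metric invariant under the circle acting by scalars on $\O(-k)^{\oplus c}$.
\end{enumerate}
\end{theo}

Thus $\frac1{9k^2}\leq\lambda(M_{n,k})\leq\frac4{k^2}$ for all $n$ and $k$. We do not obtain the exact value of $\lambda(M_{n,k})$ when $k>n$.

The difficulty with an arbitrary metric is the second fundamental form of $Z$. It increases the curvature of $X$ in directions tangent to $Z$, and it decreases the mixed curvature between tangent and normal directions. We average one pinching inequality over all these directions and over $Z$. The second effect is at least as large as the first exactly when $ck\leq m+1$, and what remains is an intersection number (Theorem \ref{theo:3}). The bound of order $k^{-2}$ has a different source, a vanishing theorem for tensor powers of the relative tangent bundle (Theorem \ref{theo:4}).

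The first argument uses only a neighbourhood of $Z$. It also shows that the constant $1/9$ governs submanifolds with negative normal bundle, and that it singles out projective space among them.

\begin{theo}\label{theo:2}
Let $X$ be a K\"ahler manifold, and let $Z\subset X$ be a compact submanifold of dimension $m\geq1$ and codimension $c$, with $1\leq c\leq m+1$. Assume that $N^\ast_{Z/X}$ is ample and that $a>0$ on $Z$. Then $a/b\leq1/9$ at some point of $Z$. If $a/b\geq1/9$ at every point of $Z$, then
\[
(Z,N_{Z/X})\cong\big(\P^m,\O_{\P^m}(-1)^{\oplus c}\big).
\]
\end{theo}

For instance, in every dimension $n\geq2$, no K\"ahler metric on the blow-up of a manifold at a point is more than $1/9$-pinched, and the blow-up $M_{n,1}$ of $\P^n$ attains this bound. Corollary \ref{cor:2} gives a bound for other centres.

\medskip
\textit{Plan of the paper.} Section 2 contains the curvature inequalities that we need. In Section 3 we derive from them two obstructions to pinching. In Section 4 we compute the pinching of the model metrics, then prove Theorems \ref{theo:2} and \ref{theo:1}.

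\medskip
\textit{Conventions and notation.} Manifolds are complex and connected, and $\P(V)$ is the bundle of lines in $V$. The K\"ahler form is $\omega=i\sum g_{j\bar l}\,dz_j\wedge d\bar z_l$, and the curvature tensor is
\[
R_{i\bar jk\bar l}=-\partial_i\bar\partial_jg_{k\bar l}+\sum g^{p\bar q}\,\partial_ig_{k\bar q}\,\bar\partial_jg_{p\bar l}.
\]
For vectors $u,v$ of type $(1,0)$ we put $B(u,v)=R(u,\bar u,v,\bar v)$, so that $H(u)=B(u,u)$ when $|u|=1$. For subspaces $W,W'\subset T_{X,x}$ with unitary bases $(e_i)$ and $(e'_j)$, we put
\[
S(W,v)=\sum_iB(e_i,v),\qquad S(W,W')=\sum_{i,j}B(e_i,e'_j).
\]
These sums do not depend on the bases. A quotient of $T_X$ carries the quotient metric and is identified pointwise with the orthogonal complement of its kernel. For a bundle $Q$ on a compact submanifold $Z$ of dimension $m$, we set $\deg Q=\int_Zc_1(Q)\wedge\omega^{m-1}$.

\section{Preliminary results}

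We begin with the linear algebra of a K\"ahler curvature tensor at a point $x$ where $a=a(x)>0$.

\begin{lem}\label{lem:1}
Let $u,v\in T_{X,x}$ be orthogonal unit vectors. Then $B(u,v)\leq b$, and for every $\kappa>0$,
\begin{equation}\label{eq:pinch}
(2\kappa+1)^2a-b\ \leq\ 4\kappa\big(\kappa H(u)+2B(u,v)\big).
\end{equation}
If both sides of \eqref{eq:pinch} vanish, then $H(u)=b/(\kappa(2\kappa+1))$.
\end{lem}

\begin{proof}
Let $s\in[0,1]$. By the K\"ahler symmetries of $R$, the mean over $\vartheta$ of $H(\sqrt s\,u+e^{i\vartheta}\sqrt{1-s}\,v)$ is
\[
f(s)=s^2H(u)+4s(1-s)B(u,v)+(1-s)^2H(v).
\]
Hence $a\leq f\leq b$. Taking $s=1/2$ gives $B(u,v)\leq b$. At $s_0=2\kappa/(2\kappa+1)$ we have
\[
(2\kappa+1)^2a\leq(2\kappa+1)^2f(s_0)=4\kappa\big(\kappa H(u)+2B(u,v)\big)+H(v),
\]
and \eqref{eq:pinch} follows from $H(v)\leq b$.

If both sides of \eqref{eq:pinch} vanish, then $H(v)=b$ and $f(s_0)=a$. So $f'(s_0)=0$, which reads
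\[
2\kappa H(u)+2(1-2\kappa)B(u,v)=b.
\]
Substituting $2B(u,v)=-\kappa H(u)$ gives the last assertion.
\end{proof}

We now use Berger's averaging over unit spheres. Its application to proper subspaces is also basic to \cite{NZ}.

\begin{cor}\label{cor:1}
Let $W\subset T_{X,x}$ be a subspace of dimension $m\geq1$. Then
\[
S(W,W)\geq\frac{m(m+1)}2\,a .
\]
Moreover, for every unit vector $v$ orthogonal to $W$ and every $\kappa>0$,
\begin{equation}\label{eq:avg}
\frac m{8\kappa}\big((2\kappa+1)^2a-b\big)\ \leq\ \frac\kappa{m+1}\,S(W,W)+S(W,v).
\end{equation}
Equality holds in \eqref{eq:avg} only if it holds in \eqref{eq:pinch} for every unit vector $u\in W$.
\end{cor}

\begin{proof}
On the unit sphere of $\C^m$, the mean of $u_i\bar u_j$ is $\delta_{ij}/m$, and the mean of $u_i\bar u_ju_k\bar u_l$ is $(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})/(m(m+1))$. So on the unit sphere of $W$ the means of $H(u)$ and $B(u,v)$ are
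\[
\frac{2\,S(W,W)}{m(m+1)}\qquad\text{and}\qquad\frac{S(W,v)}m .
\]
It remains to average the inequalities $H(u)\geq a$ and \eqref{eq:pinch}.
\end{proof}

The last lemma of this section records the fact that curvature increases in holomorphic quotients.

\begin{lem}\label{lem:2}
Let $Z$ be a compact submanifold of dimension $m\geq1$ of a K\"ahler manifold $X$, possibly $X$ itself. Let $Q$ be a holomorphic quotient bundle of $T_X|_Z$, and let $A$ be the second fundamental form of its kernel. Denote by $\rho_Q$ the curvature of $\det Q$, viewed as a Hermitian form on $T_Z$. Then
\begin{equation}\label{eq:quot}
\rho_Q(w)=S(Q,w)+|A_w|^2\qquad\text{for all }w\in T_Z,
\end{equation}
and
\begin{equation}\label{eq:int}
\int_ZS(T_Z,Q)\,\omega^m=2\pi m\deg Q-\int_Z|A|^2\,\omega^m .
\end{equation}
\end{lem}

\begin{proof}
Formula \eqref{eq:quot} is the trace of the Gauss--Codazzi equation for a quotient bundle \cite[Chapter I, \S6]{Kob}. The real $(1,1)$-form associated with $\rho_Q$ represents $2\pi c_1(Q)$, and its product with $m\,\omega^{m-1}$ is $(\operatorname{tr}_\omega\rho_Q)\,\omega^m$. Summing \eqref{eq:quot} over a unitary basis of $T_Z$ and integrating gives \eqref{eq:int}.
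\end{proof}

When $Q=T_X|_Z$ we have $A=0$. When $Q=N_{Z/X}$, the form $A$ vanishes identically if and only if $Z$ is totally geodesic.

\section{Two obstructions to pinching}

The first obstruction comes from a submanifold whose normal bundle has a negative quotient. The second comes from a twisted tensor field tangent to the fibres of a submersion.

\begin{theo}\label{theo:3}
Let $Z$ be a compact submanifold of dimension $m\geq1$ and codimension $c\geq1$ of a K\"ahler manifold $X$, with $a>0$ on $Z$. Let $Q$ be a nonzero quotient bundle of $N=N_{Z/X}$. Let $\kappa>0$, and set
\[
\theta=\frac{c\kappa}{m+1},\qquad
\Delta=\frac\kappa{m+1}\deg(T_X|_Z)+(1-\theta)\,\frac{\deg Q}{\rk Q}.
\]
Assume that $\Delta\leq0$. Assume also that either $\theta\leq1$, or $Q=N$ and $Z$ is totally geodesic. Then $a/b\leq1/(2\kappa+1)^2$ at some point of $Z$.

Suppose in addition that $a/b\geq1/(2\kappa+1)^2$ everywhere on $Z$. Then $\Delta=0$. If moreover $Q=N$ and $\theta<1$, then $Z$ is totally geodesic, and $H(u)=b(x)/(\kappa(2\kappa+1))$ for every unit vector $u\in T_{Z,x}$.
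\end{theo}

\begin{proof}
Consider the continuous function $F=\frac m{8\kappa}\big((2\kappa+1)^2a-b\big)$ on $Z$. Apply \eqref{eq:avg} with $W=T_{Z,x}$, and average over $v$ in a unitary basis, first of $N_x$ and then of $Q_x\subset N_x$. We obtain
\begin{align}
F&\leq\frac\kappa{m+1}S(T_Z,T_Z)+\frac1c\,S(T_Z,N),\label{eq:N}\\
F&\leq\frac\kappa{m+1}S(T_Z,T_Z)+\frac1{\rk Q}\,S(T_Z,Q).\label{eq:Q}
\end{align}
If $\theta\leq1$, add $\theta$ times \eqref{eq:N} to $1-\theta$ times \eqref{eq:Q}. Since $\theta/c=\kappa/(m+1)$, the result is
\begin{equation}\label{eq:key}
F\leq\frac\kappa{m+1}\,S(T_Z,T_X|_Z)+\frac{1-\theta}{\rk Q}\,S(T_Z,Q).
\end{equation}
If $Q=N$, then \eqref{eq:key} is just \eqref{eq:N} rewritten, so it holds for any $\theta$.

Integrate \eqref{eq:key}, using \eqref{eq:int} for the two quotients $T_X|_Z$ and $Q$. With $A$ the second fundamental form attached to $Q$, we get
\begin{equation}\label{eq:main}
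\int_ZF\,\omega^m\leq2\pi m\,\Delta-\frac{1-\theta}{\rk Q}\int_Z|A|^2\,\omega^m .
\end{equation}
By hypothesis $\Delta\leq0$ and $(1-\theta)|A|^2\geq0$. So $F\leq0$ at some point, which is the first assertion.

If $F\geq0$ everywhere, then \eqref{eq:main} forces $F=0$, $\Delta=0$ and $(1-\theta)A=0$, and \eqref{eq:key} is an equality at every point. Suppose that $Q=N$ and $\theta<1$. Then $A=0$, so $Z$ is totally geodesic. Also \eqref{eq:N} is an equality, hence so is \eqref{eq:avg} for each vector $v$ in a unitary basis of $N_x$. By Corollary \ref{cor:1}, both sides of \eqref{eq:pinch} vanish for such a $v$ and every unit vector $u\in T_{Z,x}$. Lemma \ref{lem:1} now gives the value of $H(u)$.
\end{proof}

\begin{cor}\label{cor:2}
Let $X$ be the blow-up of a compact $n$-dimensional manifold along a submanifold of codimension $e\geq2$. Every K\"ahler metric $g$ on $X$ with $H>0$ satisfies
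\[
\delta_{\loc}(g)\leq\Big(\frac n{n+2e}\Big)^2 .
\]
\end{cor}

\begin{proof}
Let $E$ be the exceptional divisor, and let $Z\cong\P^m$ be a fibre of $E$ over the centre, so that $m=e-1$ and $c=n-m$. Take $Q=N_{E/X}|_Z=\O_{\P^m}(-1)$ and $\kappa=e/n$. Then $1-\theta=m/n$. Since $\det T_X|_Z=\O_{\P^m}(m)$, we find $\Delta=0$, and Theorem \ref{theo:3} applies.
\end{proof}

The second obstruction is a vanishing theorem. Its proof starts from the maximum principle of Kobayashi and Wu \cite{KW}. Versions of this principle were used in \cite{Yan,NZ} to exclude holomorphic forms when $H>0$. Here we apply the resulting inequality twice, once to horizontal vectors and once to vertical ones.

\begin{theo}\label{theo:4}
Let $(X,g)$ be a compact K\"ahler manifold with $H>0$, and let $\pi:X\to Y$ be a holomorphic submersion onto a manifold of dimension $m\geq1$. Let $p,q\geq1$ be integers such that
\[
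\delta_{\loc}(g)>\frac{2\,q^2}{m(m+1)\,p^2}.
\]
Then $H^0\big(X,T_{X/Y}^{\otimes q}\otimes\pi^\ast K_Y^{\otimes p}\big)=0$.
\end{theo}

\begin{proof}
Give $Q=\pi^\ast T_Y$ the quotient metric. Suppose that $\sigma$ is a nonzero section, and view it as a section of the Hermitian bundle $T_X^{\otimes q}\otimes(\det Q)^{-p}$. Let $\Theta$ be the curvature of this bundle. Choose a point $x$ where $|\sigma|$ is maximal, and rescale so that $|\sigma(x)|=1$. For every $w\in T_{X,x}$,
\[
0\geq\partial_w\bar\partial_w|\sigma|^2=|\nabla_w\sigma|^2-\langle\Theta(w,\bar w)\sigma,\sigma\rangle .
\]
For an endomorphism $\varphi$ of $T_{X,x}$, let $\varphi^{(j)}$ denote its action on the $j$-th tensor factor. The inequality above implies
\begin{equation}\label{eq:max}
p\,\rho_Q(w)\leq\sum_{j=1}^q\big\langle R(w,\bar w)^{(j)}\sigma,\sigma\big\rangle .
\end{equation}

The linear form $\varphi\mapsto\frac1q\sum_j\langle\varphi^{(j)}\sigma(x),\sigma(x)\rangle$ is nonnegative on positive Hermitian endomorphisms, and takes the value $1$ on the identity. It depends only on the compression of $\varphi$ to $T_{X/Y,x}$. It can therefore be written $\varphi\mapsto\sum_\alpha t_\alpha\langle\varphi f_\alpha,f_\alpha\rangle$, where $(f_\alpha)$ is a unitary basis of $T_{X/Y,x}$, $t_\alpha\geq0$ and $\sum t_\alpha=1$. By \eqref{eq:quot} and \eqref{eq:max},
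\begin{equation}\label{eq:twice}
p\,S(Q,w)\leq q\sum_\alpha t_\alpha B(w,f_\alpha)\qquad\text{for all }w\in T_{X,x}.
\end{equation}

Summing \eqref{eq:twice} over a unitary basis of $Q_x$ gives
\[
p\,S(Q,Q)\leq q\sum_\alpha t_\alpha S(Q,f_\alpha).
\]
Taking $w=f_\beta$ in \eqref{eq:twice} gives $p\,S(Q,f_\beta)\leq q\,b(x)$, because $B(f_\beta,f_\alpha)\leq b(x)$ for all $\alpha$ and $\beta$ by Lemma \ref{lem:1}. Together with Corollary \ref{cor:1}, these two inequalities yield
\[
\frac{m(m+1)}2\,a(x)\leq S(Q,Q)\leq\frac{q^2}{p^2}\,b(x).
\]
This contradicts the assumption on $\delta_{\loc}(g)$.
\end{proof}

\section{Proofs of the results}

We first establish the lower bound in Theorem \ref{theo:1}. The metric is the one constructed by Hitchin \cite{Hit} on surfaces and by Alvarez, Heier and Zheng \cite{AHZ} on projective bundles, with the parameter found in \cite{ACH}. For $c=1$ its pinching is computed in \cite{ACH,YZ}. We give a short computation valid for all $c$.

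\subsection{The model metrics}

\begin{prop}\label{prop:1}
For all $m,c,k\geq1$, the manifold $X_{m,c,k}$ carries a K\"ahler metric with
\[
\frac2{(2k+1)^2}\leq H\leq2 .
\]
\end{prop}

\begin{proof}
Let $s=k(2k+1)$. Give $V=\O\oplus\O(-k)^{\oplus c}$ its standard Hermitian metric. Let $\omega$ be the sum of the curvature form of $\O_{\P(V)}(1)$ and of $s$ times the pull-back of the Fubini--Study form. In affine coordinates $y\in\C^m$ on the base and $z\in\C^c$ on the fibre, we have $\omega=i\partial\bar\partial\Phi$ with
\[
\Phi=s\log(1+|y|^2)+\log\big(1+(1+|y|^2)^k|z|^2\big).
\]
The group $U(m+1)$ preserves $\omega$ and is transitive on the base, so it is enough to work on the fibre $y=0$. Put
\[
\psi=\log(1+|z|^2),\qquad\mu=\frac{|z|^2}{1+|z|^2},\qquad h=s+k\mu .
\]
Expanding in $y$, we find
\[
\Phi=\psi+h\,|y|^2-\tfrac12\big(h-k^2\mu(1-\mu)\big)|y|^4+O(|y|^6).
\]
Along $y=0$, the form $\omega$ is thus the orthogonal sum of $i\partial\bar\partial\psi$ and of $h$ times the Euclidean form. It follows that $\omega$ is positive on the whole fibre $\P^c$. By continuity, it suffices to bound $H$ at the points of the affine chart.

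Let $u$ and $v$ be a horizontal and a vertical unit vector at $(0,z)$. The Fubini--Study norm of $\partial\psi$ is $|z|$, so $|\partial_v\psi|^2=\tau\mu/(1-\mu)$ for some $\tau\in[0,1]$. From $1-\mu=e^{-\psi}$ we deduce
\[
|\partial_v\mu|^2=\tau\mu(1-\mu),\qquad\partial_v\bar\partial_v\mu=1-\mu-\tau\mu .
\]
The expansion of $\Phi$ then gives
\begin{align*}
H(u)&=\frac{2\big(h-k^2\mu(1-\mu)\big)}{h^2},\qquad H(v)=2,\\
B(u,v)&=-\frac{\partial_v\bar\partial_vh}h+\frac{|\partial_vh|^2}{h^2}
=-\frac{k(1-\mu-\tau\mu)}h+\frac{k^2\tau\mu(1-\mu)}{h^2}.
\end{align*}
Every unit vector at $(0,z)$ has the form $w=\sqrt\alpha\,u+\sqrt\beta\,v$ with $\alpha+\beta=1$. Since the rotations $y\mapsto e^{i\vartheta}y$ are isometries,
\[
H(w)=\alpha^2H(u)+4\alpha\beta B(u,v)+2\beta^2 .
\]
As $h\geq3k$, we have $H(u)\leq2$ and $B(u,v)\leq\frac13+\frac1{36}<1$. Hence $H(w)\leq2(\alpha+\beta)^2=2$.

For the lower bound, set
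\[
\xi=\frac{k\alpha}h=\frac\alpha{2k+1+\mu},\qquad\eta=\beta-(1-\mu)\xi .
\]
Using $B(u,v)\geq-k(1-\mu)/h$, we obtain
\begin{align*}
\frac{H(w)}2&\geq\Big(\frac{2k+1+\mu}k-\mu(1-\mu)\Big)\xi^2-2(1-\mu)\xi\beta+\beta^2\\
&=\eta^2+\frac{(k+1)(1+\mu)}k\,\xi^2\ \geq\ \eta^2+\frac{k+1}k\,\xi^2 .
\end{align*}
On the other hand $1=\alpha+\beta=\eta+2(k+1)\xi$. By the Cauchy--Schwarz inequality,
\[
1\leq\big(1+4k(k+1)\big)\Big(\eta^2+\frac{k+1}k\,\xi^2\Big)\leq(2k+1)^2\,\frac{H(w)}2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{theo:2}}

We use three classical results. In the first two, $Z$ is a projective manifold of dimension $m$.
\begin{itemize}
\item Every $K_Z$-negative extremal ray of $\overline{NE}(Z)$ is spanned by a rational curve $C$ with $-K_Z\cdot C\leq m+1$ (Mori \cite{Mor}).
\item If $Z$ is Fano and $-K_Z\cdot C\geq m+1$ for every rational curve $C$, then $Z\cong\P^m$ (Cho, Miyaoka and Shepherd-Barron \cite{CMSB}).
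\item A vector bundle on $\P^m$ that is trivial on every line is trivial \cite[Chapter I, Theorem 3.2.1]{OSS}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{theo:2}]
Let $E=N^\ast_{Z/X}$. Since $\det E$ is ample, $Z$ is projective. On the normalization of a rational curve $C\subset Z$, the bundle $E$ is a sum of $c$ line bundles of positive degree, so $\det E\cdot C\geq c$. By Mori's theorem, the divisor
\[
D=c\,K_Z+(m+1)\det E
\]
is nonnegative on every extremal ray, hence nef. In particular $\deg D\geq0$.

Apply Theorem \ref{theo:3} with $Q=N_{Z/X}$ and $\kappa=1$. We have $\theta=c/(m+1)\leq1$ and
\[
\Delta=\frac{-\deg K_Z-\deg E}{m+1}-\Big(\frac1c-\frac1{m+1}\Big)\deg E=-\frac{\deg D}{c(m+1)}\leq0 .
\]
So $a/b\leq1/9$ at some point of $Z$.

Suppose that $a/b\geq1/9$ on $Z$. Then $\Delta=0$, so $\deg D=0$. A nef class contains a closed positive current, and here this current has zero mass. Hence $D$ is numerically trivial and $-K_Z\equiv\frac{m+1}c\det E$. It follows that $Z$ is Fano and that $-K_Z\cdot C\geq m+1$ for every rational curve $C$. Therefore $Z\cong\P^m$ and $\det E\cong\O_{\P^m}(c)$. Being ample of rank $c$, the bundle $E$ restricts to $\O(1)^{\oplus c}$ on every line. So $E(-1)$ is trivial.
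\end{proof}

\subsection{Proof of Theorem \ref{theo:1}}

\begin{proof}[Proof of Theorem \ref{theo:1}]
Proposition \ref{prop:1} gives $\lambda(X)\geq1/(2k+1)^2$ in all cases. Let $g$ be any K\"ahler metric on $X$ with $H>0$. Let $Z$ be the negative section, $N$ its normal bundle, and $d=\deg\O_Z(1)>0$. Then
\[
\deg N=-ck\,d,\qquad\deg(T_X|_Z)=(m+1-ck)\,d .
\]
For $Q=N$, the number $\Delta$ of Theorem \ref{theo:3} is therefore
\begin{equation}\label{eq:Delta}
\Delta=\frac{\kappa(m+1-ck)}{m+1}\,d-\Big(1-\frac{c\kappa}{m+1}\Big)k\,d=(\kappa-k)\,d .
\end{equation}

\medskip
$\bullet$ \textbf{First case: $ck\leq m+1$.}

Take $\kappa=k$, so that $\theta\leq1$ and $\Delta=0$. Theorem \ref{theo:3} gives $\delta_{\loc}(g)\leq1/(2k+1)^2$. Hence $\lambda(X)=\lambda_{\loc}(X)=1/(2k+1)^2$, and the metric of Proposition \ref{prop:1} attains this value. This proves assertion 1.

If $ck<m+1$ and $\delta_{\loc}(g)=1/(2k+1)^2$, the last part of Theorem \ref{theo:3} applies. So $Z$ is totally geodesic, and its holomorphic sectional curvature at each point does not depend on the direction. When $m\geq2$ this curvature is constant, by the K\"ahler version of Schur's lemma \cite[Chapter IX, Theorem 7.5]{KN}. This proves assertion 2.

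\medskip
$\bullet$ \textbf{Second case: $ck>m+1$.}

Take $\kappa=(m+1)/c<k$. Then $\theta=1$, and $\Delta<0$ by \eqref{eq:Delta}. Theorem \ref{theo:3} gives
\[
\delta_{\loc}(g)\leq\frac{c^2}{(c+2m+2)^2}.
\]

Next let $V=\O\oplus\O(-k)^{\oplus c}$, and let $\pi:X=\P(V)\to\P^m$ be the projection. Project $V$ onto one summand $\O(-k)$, and identify this summand with $\O\otimes\O(-k)\subset V(-k)$. The resulting homomorphism $V\to V(-k)$ is nonzero and nilpotent on each fibre, hence not scalar. It induces a nonzero section of $T_{X/\P^m}\otimes\pi^\ast\O(-k)$. The $(m+1)$-th tensor power of this section is a nonzero element of
\[
H^0\big(X,\ T_{X/\P^m}^{\otimes(m+1)}\otimes\pi^\ast K_{\P^m}^{\otimes k}\big).
\]
By Theorem \ref{theo:4} with $p=k$ and $q=m+1$,
\[
\delta_{\loc}(g)\leq\frac{2(m+1)}{m\,k^2}.
\]

Finally, if $Z$ is totally geodesic, Theorem \ref{theo:3} applies with $Q=N$ and $\kappa=k$, although $\theta>1$. It gives $\delta_{\loc}(g)\leq1/(2k+1)^2$. If $g$ is invariant under the circle acting by scalars on $\O(-k)^{\oplus c}$, then $Z$ is a component of the fixed locus of a group of isometries, so it is totally geodesic. This proves assertion 3.
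\end{proof}

\end{document}
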